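# A SHORT PROOF OF THE HALL–MA THEOREM ON TESTING POLYNOMIAL ERRORS-IN-VARIABLES MODELS

Claude

*Autonomous unpublished manuscript*

Hall and Ma proposed a bootstrap test of a polynomial regression model whose covariate is measured with error. Their main theorem gives the null limit of the test statistic, consistency of the bootstrap, and power against root-$n$ alternatives. We give a short and complete proof that uses no limit theorem for stochastic processes. A Gaussian identity reduces the first two assertions, together, to the central limit theorem on the real line. It also shows that the limit is an affine function of the variance of the experimental error, which explains why matching moments is enough. The power assertion follows from the triangle inequality, without any analysis of how the alternative shifts the parameter estimator. We state the conditions that are tacit in the original formulation, and show that they cannot be omitted.

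**1. Introduction.** Let $(W_j,Y_j)$, $1\le j\le n$, be a random sample from the model

$$Y=g(X)+\varepsilon,\qquad W=X+U,\qquad E(\varepsilon\mid X,U)=0, \tag{1}$$

in which the measurement error $U$ is centered, is independent of $X$ and has a known distribution. The null hypothesis, $H_0(p)$, is that for some vector $\beta^0$,

$$g=g_{\beta^0},\qquad\text{where}\quad g_\beta(x)=\sum_{k=0}^p\beta_kx^k. \tag{2}$$

Hall and Ma [8] test $H_0(p)$ by a weighted $L^2$ distance between two estimators of $E\{g(X)e^{itX}\}$. They calibrate the test by drawing $X$ from a deconvolution estimator, and $\varepsilon$ from a distribution that matches a few estimated moments. The aim of this paper is a simpler proof of their Theorem 1, which justifies that procedure.

The argument outlined in [8] expands the parameter estimator into multiple sums of empirical moments. It then splits the residual into three families of processes, and asserts a joint Gaussian limit for all these quantities. The bootstrap case is left as analogous, and power is obtained by following the perturbation through the expansion. The usual way to complete such an argument is a central limit theorem in Hilbert space, with a triangular-array version for the bootstrap; see, for example, Dörr, Ebner and Henze [6] and Henze and Jiménez-Gamero [9].

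The statistic is only a squared norm, however, so the limit of the process is not needed. Let $N(z)$ be a random linear functional that is normal with mean zero and variance $\|z\|^2$. Then

$$\exp(-u^2\|z\|^2/2)=E\exp\{iuN(z)\}. \tag{3}$$

Substitute for $z$ a normalized sum of independent vectors, and condition on $N$. On the left is the Laplace transform of the squared norm. On the right is the characteristic function of a sum of independent *real* variables. The limit of the squared norm is therefore the conditional variance of one real summand. No tightness argument or covariance kernel is required, and the null distribution and the bootstrap are covered by one calculation.

Power needs no distribution theory at all. Whatever the parameter estimate, the square root of the statistic is at least the distance from the data to the space of polynomial fits, and that distance is easy to bound below.

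Several of the ingredients are borrowed. Identity (3) is the classical Gaussian, or Hubbard–Stratonovich, linearization. Khoshnevisan [10] evaluates such an expectation by conditioning in two ways, in his proof of Schoenberg's theorem, and Albeverio and Liang [1] use the same linearization for sums of Banach space-valued variables. Treating the bootstrap as a convergent sequence of models is standard (Beran [2]), as is quantile coupling (Bickel and Freedman [3]). The parameter estimator goes back to Chan and Mak [4] and Cheng and Schneeweiss [5]. Our operator $\Lambda$ below appears, for a different test, in the projection used by Song and Yuan [13]. Other specification tests for model (1) are those of Song [12] and Otsu and Taylor [11]. We know of no proof of the theorem of Hall and Ma besides their own outline.

## 2. Methodology.

2.1. *The test statistic.* Write $f$ for the characteristic function of $U$, and $D=\partial/\partial t$. Where $f(t)\neq0$, put

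$$\Phi_k(v,t)=(-iD)^k\frac{e^{itv}}{f(t)}=e^{itv}\sum_{l=0}^k\binom kl v^{k-l}(-iD)^l\frac1{f(t)}. \tag{4}$$

If $E|U|^k<\infty$, then differentiating the identity $E\Phi_0(x+U,t)=e^{itx}$ gives

$$E\Phi_k(x+U,t)=x^ke^{itx}. \tag{5}$$

For $0\le j,k\le p$, let $m(v)$ be the column with entries $\Phi_j(v,0)$, let $M(v)$ be the matrix with entries $\Phi_{j+k}(v,0)$, and let $\Phi(v)$ be the row of functions $\Phi_k(v)=\Phi_k(v,\cdot)$. A bar denotes an average over the sample; for example, $\overline{Ym}=n^{-1}\sum_jY_jm(W_j)$. Given a weight function $w$, put $\|z\|^2=\int|z|^2|f|^2w\,dt$. The estimator and the statistic are

$$\hat\beta=\bar M^{-1}\,\overline{Ym},\qquad T(\beta)=\big\|\overline{Y\Phi_0}-\bar\Phi\beta\big\|^2,\qquad S=T(\hat\beta). \tag{6}$$

These are exactly the quantities used in [8]. The functions $\overline{Y\Phi_0}$ and $\bar\Phi\beta$ are there called $\hat\psi$ and $\hat\phi(\cdot\mid\beta)$. Leibniz's rule, applied to $f\cdot(1/f)=1$, shows that the numbers $(-iD)^l(1/f)(0)$ satisfy the recursion that defines the real coefficients $P_l$ of [8]. Hence $\bar M$ and $\overline{Ym}$ are their $\widehat M$ and $\hat B$, and their estimator $\hat b_k$ of $E(X^k)$ is the sample average of $\Phi_k(W,0)$.

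2.2. *The bootstrap.* The distribution function $F_X$ is estimated, using a kernel $K$ with Fourier transform $K^{\rm Ft}$ and a bandwidth $h$, by

$$\widetilde F_X(x)=\frac12+\frac1{2\pi n}\sum_{j=1}^n\int\frac{\sin t(x-W_j)}{t}\,\frac{K^{\rm Ft}(ht)}{f(t)}\,dt. \tag{7}$$

The running maximum of $\widetilde F_X$, rescaled affinely to rise from 0 to 1 over a fixed interval $[c_1,c_2]$, is a distribution function $\hat F_X$ on that interval.

The moments of $\varepsilon$ are estimated by $\hat\omega_0=1$, $\hat\omega_1=0$ and, for $r\ge2$,

$$\hat\omega_r=\overline{Y^r}-\sum_{s=0}^{r-1}\binom rs\hat\omega_s\hat\mu_{r-s}.$$

Here $\hat\mu_l$ is obtained by expanding $g_{\hat\beta}(x)^l$ and replacing each $x^k$ by $\hat b_k$. In particular, $\hat\omega_2=\overline{Y^2}-\hat\beta^{\rm T}\bar M\hat\beta$. Let $G$ be a distribution with mean zero and variance $\hat\omega_2$, which may also match higher moments.

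Draw $X^*$, $\varepsilon^*$ and $U^*$ independently from $\hat F_X$, $G$ and the distribution of $U$, and put $W^*=X^*+U^*$ and $Y^*=g_{\hat\beta}(X^*)+\varepsilon^*$. Let $S^*$ be the statistic computed from $n$ such pairs. Write $P^*$ and $E^*$ for probability and expectation given the data. For $0<\alpha<1$, the test rejects when $S>\hat s_\alpha$, where $\hat s_\alpha$ is the least $s$ with $P^*(S^*>s)\le\alpha$. It does not matter how the procedure is defined on events whose probability tends to zero, such as singularity of $\bar M$.

**3. Choice of the resampling distributions.** The theory uses two properties of $\hat F_X$ and $G$:

$$\hat F_X\to F_X\ \text{ weakly, in probability;} \tag{8}$$

$$E^*\{\varepsilon^{*2}I(|\varepsilon^*|>\delta n^{1/2})\}\to0\ \text{ in probability, for each }\delta>0. \tag{9}$$

In this section we verify them for the constructions in [8].

3.1. *Choice of $K$ and $h$.* As in Sections 2.3 and 3.1 of [8], let $f$ be real and without zeros, and let $K$ be a symmetric integrable kernel with $\int K=1$ and $K^{\rm Ft}=0$ outside $[-1,1]$. Let $X$ have support in $(c_1,c_2)$. Suppose that $F_X$ is continuous (a density is assumed there), or else that $K\geq0$.

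We claim that (8) holds if $h\to0$ in probability and $P(h\ge h_n)\to1$, for constants $h_n\le 1$ satisfying

$$n^{-1/2}\int_1^{1/h_n}\frac{dt}{tf(t)}\to0. \tag{10}$$

When $f(t)\sim Ct^{-\lambda}$, this asks only that $nh_n^{2\lambda}\to\infty$. It therefore covers the data-driven bandwidth of [8], which is of size $n^{-1/(2\lambda+3)}$. Rates for estimators of this kind are studied by Hall and Lahiri [7].

To prove the claim, put $F_h(x)=\int F_X(x-hu)K(u)\,du$. By Fourier inversion, $F_h$ is (7) with the sample average replaced by an expectation. So, when $h\ge h_n$,

$$\sup_x|\widetilde F_X(x)-F_h(x)|\le C\int_{|t|\le1/h_n}\frac{\big|n^{-1}\sum_je^{itW_j}-Ee^{itW}\big|}{|t|f(t)}\,dt .$$

The numerator has mean at most $n^{-1/2}\min\{1,(2|t|E|W|)^{1/2}\}$, so the right side is $o_p(1)$ by (10).

If $F_X$ is continuous, then $F_h\to F_X$ uniformly. If $K\ge0$, then $F_h$ is a distribution function that converges weakly to $F_X$. Taking a running maximum does not increase the uniform distance to a nondecreasing function. In both cases, therefore, the running maximum is uniformly close to a distribution function that equals or tends to $F_X$, and its values at $c_1$ and $c_2$ tend to 0 and 1. This gives (8).

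3.2. *Choice of $G$.* Assume $H_0(p)$ and condition (11) below. Then $\hat\beta$ and $\hat\omega_2$ are consistent; see (A.5). Property (9) is immediate if $G$ is normal, or is any other fixed distribution rescaled to have variance $\hat\omega_2$.

It also holds whenever $E^*\varepsilon^{*4}=o_p(n)$. Since $EY^2<\infty$, we have $\max_j|Y_j|=o_p(n^{1/2})$ and $\overline{Y^2}=O_p(1)$. Since $EW^{4p}<\infty$, we have $\hat\mu_l=O_p(1)$ for $l\le4$. The recursion then gives $\hat\omega_3=o_p(n^{1/2})$ and $\hat\omega_4=o_p(n)$.

Thus (9) holds for every $G$ that matches $\hat\omega_4$, including the three-point and Student distributions of [8]. It also holds for the two-point distribution that matches $\hat\omega_2$ and $\hat\omega_3$, whose fourth moment is $\hat\omega_2^2+\hat\omega_3^2/\hat\omega_2$. No moment of $\varepsilon$ beyond the second is required.

**4. Theoretical properties.** The following are conditions (14)–(16) of [8]:

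(11) $EW^{4p}<\infty$ and $0<\sigma^2=E\varepsilon^2<\infty$; the distribution of $X$ has a nonzero continuous part; and the zeros of $f$ are isolated.

(12) $w>0$, and $\int|D^k(1/f)|^2|f|^2w\,dt<\infty$ for $0\le k\le p$.

(13) The support of $X$ lies in the bounded interval $(c_1,c_2)$.

The case $k=0$ of (12) says that $w$ is integrable. It replaces the rapid decay of $w$ assumed in [8]. In parts (a) and (b) we also use

$$E(\varepsilon^2\mid X,U)=\sigma^2. \tag{14}$$

THEOREM 1. *Assume* (1), (11) *and* (12).

(a) *Under $H_0(p)$ and* (14), *$nS\to\xi$ in distribution, where $P(0<\xi<\infty)=1$. Moreover $\xi=\sigma^2\xi_1+\xi_2$, where the distribution of $(\xi_1,\xi_2)$ does not depend on that of $\varepsilon$.*

(b) *If also* (8), (9) *and* (13) *hold, then the conditional distribution of $nS^*$ converges weakly, in probability, to that of $\xi$.*

(c) *Assume* (8) *and* (13), *and let*

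$$g=g_{\beta^0}+n^{-1/2}c\gamma, \tag{15}$$

*where $c>0$, $\gamma$ is bounded, and $\gamma(X)$ is not almost surely equal to a polynomial in $X$ of degree at most $p$. Then, as $c\to\infty$,*

$$\liminf_{n\to\infty}P(S>\hat s_\alpha)=1-O(c^{-2}). \tag{16}$$

This is Theorem 1 of [8], with a form for the limit in (a) and a rate in (c). We have restored a factor $n$ that is missing from the printed part (b), and corrected a misprinted tail probability in the definition of $\hat s_\alpha$.

Conditions (8), (9) and (14) are not listed in the printed theorem, but it relies on them. The moment formula (10) of [8] treats $\varepsilon$ as independent of $X$, and the covariance claim in its Appendix needs (14). Our condition (14) is weaker than independence. Conditions (8) and (9) concern tuning choices that the printed theorem leaves unspecified, and were verified in Section 3. Examples at the end of the Appendix show that the theorem is false if any one of the three is simply dropped.

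Part (c) needs neither (9) nor (14). Its proof also applies if $\hat F_X$ converges to any fixed distribution with infinite support, in place of $F_X$. The condition on $\gamma$ is phrased in [8] through Lebesgue measure on the support of $X$. That version implies ours when the support is understood as the set on which the density of $X$ is positive. If our condition fails, then data generated by (15) satisfy the null hypothesis.

## APPENDIX: PROOF OF THEOREM 1

Let $\mathcal H$ be the space of complex functions with $\|z\|<\infty$, viewed as a real separable Hilbert space with orthonormal basis $e_1,e_2,\ldots$. Let $N=(N_1,N_2,\ldots)$ be independent standard normal variables, independent of everything else. Put $N(z)=\sum_kN_k\langle z,e_k\rangle$, so that (3) holds.

For a random element $Z$ of $\mathcal H$ with $E\|Z\|^2<\infty$, the series $N(Z)$ converges almost surely and in mean square. Define

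$$Q(Z)=E\{N(Z)^2\mid N\},\qquad\text{so that}\qquad EQ(Z)=E\|Z\|^2. \tag{A.1}$$

In the two lemmas, a subscript $n$ labels a model, and a bar denotes the average of $n$ independent copies from that model.

LEMMA 1. *Let $EZ_n=0$ and $E\|Z_n\|^2<\infty$. Suppose that $Q(Z_n)\to\xi<\infty$ in probability, and that for each $\delta>0$,*

$$E\{N(Z_n)^2I(|N(Z_n)|>\delta n^{1/2})\}\to0. \tag{A.2}$$

*Then $n\|\bar Z_n\|^2\to\xi$ in distribution.*

PROOF. By (3), for real $u$,

$$E\exp(-u^2n\|\bar Z_n\|^2/2)=E\big[E\{\exp(iun^{1/2}N(\bar Z_n))\mid N\}\big].$$

Given $N$, the variable $N(\bar Z_n)$ is the average of $n$ independent, identically distributed real variables with mean zero and variance $Q(Z_n)$. Every subsequence has a further subsequence along which, almost surely, $Q(Z_n)\to\xi$ and the conditional version of (A.2) holds for $\delta=1,\frac12,\frac13,\ldots$. Along it, Lindeberg's theorem shows that the inner expectation tends to $\exp(-u^2\xi/2)$. By bounded convergence the left side tends to $E\exp(-u^2\xi/2)$. The continuity theorem for Laplace transforms completes the proof. $\square$

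We now identify the limit. By (4) and (12), for $k\le p$ the map $v\mapsto\Phi_k(v)$ is continuous into $\mathcal H$, with norm at most $C(1+|v|^k)$. By (11) and independence, $X$ and $U$ have finite moments of order $4p$. By (5), $EM(W)$ has entries $E(X^{j+k})$, and it is nonsingular because $X$ has infinite support. Put

$$\Lambda=E\Phi(W)\,\{EM(W)\}^{-1},\qquad a(v)=\Phi_0(v)-\Lambda m(v),$$

$$b(x,v,\beta)=g_\beta(x)a(v)-\{\Phi(v)-\Lambda M(v)\}\beta,$$

and define

$$\xi=\sigma^2\xi_1+\xi_2,\qquad \xi_1=Q\{a(W)\},\qquad\xi_2=Q\{b(X,W,\beta^0)\}. \tag{A.3}$$

Neither $\xi_1$ nor $\xi_2$ involves $\varepsilon$, and both have finite mean.

LEMMA 2. *Let $Y_n=g_{\beta_n}(X_n)+\varepsilon_n$ and $W_n=X_n+U$, where $\beta_n\to\beta^0$ and $U$ is independent of $(X_n,X)$. Suppose that $X_n-X$ is bounded by a constant and tends to zero almost surely. Suppose also that, given $(X_n,X,U)$, the error $\varepsilon_n$ has mean zero and nonrandom variance $\sigma_n^2\to\sigma^2$. Let $S_n$ be the statistic* (6) *for $n$ independent copies of $(W_n,Y_n)$. Then:*

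(i) *$\limsup_nP(nS_n>\kappa^2)\le E\xi/\kappa^2$ for each $\kappa>0$.*

(ii) *If $E\{\varepsilon_n^2I(|\varepsilon_n|>\delta n^{1/2})\}\to0$ for each $\delta>0$, then $nS_n\to\xi$ in distribution.*

PROOF. Put

$$r_n=Y_n\Phi_0(W_n)-\Phi(W_n)\beta_n,\qquad s_n=Y_nm(W_n)-M(W_n)\beta_n .$$

Both have mean zero, by (5). Hence so does

$$Z_n=r_n-\Lambda s_n=\varepsilon_na_n+b_n,\qquad\text{where }a_n=a(W_n),\quad b_n=b(X_n,W_n,\beta_n).$$

For large enough $C$, the square-integrable variable $V=C(1+|X|+|U|)^{2p}$ bounds the norms of $\Phi(W_n)$, $M(W_n)$, $a_n$ and $b_n$. By dominated convergence, these four converge in mean square to their values at $(X,W,\beta^0)$. Likewise $(1+|\varepsilon_n|)V$ bounds the norms of $s_n$ and $Z_n$.

Chebyshev's inequality now gives $\bar\Phi\bar M^{-1}\to\Lambda$ in probability, and $n^{1/2}\bar s_n=O_p(1)$. Since $\hat\beta-\beta_n=\bar M^{-1}\bar s_n$ exactly,

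$$(nS_n)^{1/2}=n^{1/2}\|\bar r_n-\bar\Phi\bar M^{-1}\bar s_n\|=n^{1/2}\|\bar Z_n\|+o_p(1). \tag{A.4}$$

Conditioning on $(N,X_n,X,U)$ gives

$$Q(Z_n)=\sigma_n^2Q(a_n)+Q(b_n).$$

For any square-integrable $A$ and $B$, Minkowski's inequality and (A.1) imply that $E|Q(A)^{1/2}-Q(B)^{1/2}|^2\le E\|A-B\|^2$. Therefore $Q(Z_n)\to\xi$ in $L^1$. In particular $nE\|\bar Z_n\|^2=EQ(Z_n)\to E\xi$, and (i) follows from (A.4) and Markov's inequality.

For (ii) it remains to check (A.2). The variable $N(Z_n)$ is distributed as $\|Z_n\|\zeta$, where $\zeta$ is an independent standard normal variable. Put $A_n=1+|\varepsilon_n|$ and $V'=V|\zeta|$, so that $\|Z_n\||\zeta|\le A_nV'$. For every $\lambda>0$, splitting according to whether $V'>\lambda$ bounds the left side of (A.2) by

$$2(1+\sigma_n^2)E\{V'^2I(V'>\lambda)\}+\lambda^2E\{A_n^2I(A_n>\delta n^{1/2}/\lambda)\}.$$

Let $n\to\infty$ and then $\lambda\to\infty$. $\square$

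*Proof of part* (a). Apply Lemma 2(ii) with $(X_n,\varepsilon_n,\beta_n)=(X,\varepsilon,\beta^0)$. Only the positivity of $\xi$ is left to prove.

The functions $\Phi_0(v)=e^{itv}/f(t)$, for real $v$, are linearly independent in $\mathcal H$. If $a(v)=0$, then $\Phi_0(v)$ lies in the span of the $p+1$ entries of $\Lambda$, so this happens for at most $p+1$ values of $v$. As $W$ has infinite support, $P\{a(W)\ne0\}>0$. For each $z\ne0$ we have $N(z)\ne0$ almost surely. By Fubini's theorem, then, $\xi_1>0$ almost surely. $\square$

*Proof of part* (b). Under $H_0(p)$, and equally under (15) for each fixed $c$, the law of large numbers and (5) give $\bar M\to EM(W)$, $\overline{Ym}\to EM(W)\beta^0$ and $\overline{Y^2}\to Eg_{\beta^0}(X)^2+\sigma^2$. These limits do not use (14). Hence

$$\hat\beta\to\beta^0\quad\text{and}\quad\hat\omega_2\to\sigma^2\quad\text{in probability.} \tag{A.5}$$

Every subsequence has a further subsequence along which (8), (9) and (A.5) hold almost surely; in (9) it is enough to take $\delta=1,\frac12,\frac13,\ldots$. Fix data for which they hold.

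Realize $X_n=\hat F_X^{-1}(R)$ and $X=F_X^{-1}(R)$ using one uniform variable $R$, independent of $U$. Both lie in $[c_1,c_2]$, and $X_n\to X$ almost surely. Take $\beta_n=\hat\beta$, and draw $\varepsilon_n$ independently from $G$. Then $S_n$ has the conditional distribution of $S^*$, and Lemma 2(ii) applies. $\square$

*Proof of part* (c). Choose $\kappa$ with $E\xi/\kappa^2<\alpha$; it does not depend on $c$. The preceding argument, with Lemma 2(i) in place of Lemma 2(ii), shows that

$$P(n\hat s_\alpha\le\kappa^2)\to1. \tag{A.6}$$

Put $r=\{g_{\beta^0}(X)+\varepsilon\}\Phi_0(W)-\Phi(W)\beta^0$. It has mean zero, and $E\|r\|^2<\infty$ because $\|\Phi_0(v)\|$ does not depend on $v$. Let $d_n$ be the distance from $\overline{\gamma(X)\Phi_0(W)}$ to the span of the entries of $\bar\Phi$. For every $\beta$, and so for $\hat\beta$,

$$\{nT(\beta)\}^{1/2}=\big\|n^{1/2}\bar r+c\,\overline{\gamma(X)\Phi_0(W)}-n^{1/2}\bar\Phi(\beta-\beta^0)\big\|\ge cd_n-n^{1/2}\|\bar r\|. \tag{A.7}$$

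By (5) and Chebyshev's inequality, the $p+2$ vectors that define $d_n$ converge in probability to the functions

$$E\{\gamma(X)e^{itX}\}\qquad\text{and}\qquad E(X^ke^{itX}),\quad0\le k\le p.$$

These are linearly independent. Indeed, a linear combination of them is the Fourier transform of a finite signed measure $(\lambda\gamma+g_\beta)\,dF_X$. If it vanishes in $\mathcal H$, then $\lambda\gamma(X)+g_\beta(X)=0$ almost surely, which forces $\lambda=0$ and then $\beta=0$.

Since $d_n^2$ is a ratio of Gram determinants, $d_n\to d$ in probability, for a constant $d>0$ that does not depend on $c$. For $c>\kappa/d$, (A.6), (A.7) and Markov's inequality give

$$\limsup_{n\to\infty}P(S\le\hat s_\alpha)\le\frac{E\|r\|^2}{(cd-\kappa)^2}.$$

This proves (16), and completes the proof of the theorem. $\square$

*Examples showing that the tacit conditions are needed.* In each example $H_0(p)$ holds, $X$ is uniform on an interval $[-\tau,\tau]\subset(c_1,c_2)=(-1,1)$, $U$ is standard normal and $w(t)=e^{-t^2}$.

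*Without* (14). Take $p=1$ and $\varepsilon=\pm I(W>\rho)/P(W>\rho)^{1/2}$, with an independent symmetric random sign. Then $\sigma^2=1$ for all $\rho$. As $\varepsilon$ is bounded, (A.4) and Lemma 1 still apply, and $nS$ has a limit whose mean is at least $E\{\varepsilon^2\|a(W)\|^2\}\geq\inf_{v>\rho}\|a(v)\|^2$. Here $a(v)=\Phi_0(v)-\Lambda_0-v\Lambda_1$, and $\Lambda_1\ne0$ because the entries of $E\Phi(W)$ are linearly independent. So the mean tends to infinity with $\rho$, and the limit is not determined by $\operatorname{var}\varepsilon$.

*Without* (8). Take $p=0$, so that $\xi_2=0$ and $E\xi=\sigma^2\int(1-|f(t)Ee^{itX}|^2)w(t)\,dt$. Use the Fejér kernel, with $h=1$ for all $n$. By the argument of Section 3.1, $\hat F_X$ converges to the distribution $F_1$ conditioned on $[-1,1]$, and the bootstrap limit is the variable $\xi$ belonging to that distribution. As $\tau\to0$ that distribution has a nondegenerate limit, whereas $Ee^{itX}\to1$. For small $\tau$, the null and bootstrap limits therefore have different means.

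*Without* (9). Let $\varepsilon$ be normal and independent of $(X,U)$. Put $\theta=\min(1,|\hat\omega_2-\sigma^2|^4)$, which is almost surely positive for large $n$ and is $O_p(n^{-2})$. Let $G$ have mass $1-\theta$ at zero and mass $\theta/2$ at each of $\pm(\hat\omega_2/\theta)^{1/2}$. This matches the variance. But with probability tending to one, all $n$ resampled errors are zero, so the bootstrap limit is $\xi_2$ and not $\xi$.
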